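\documentclass[12pt,a4paper]{amsart}
\usepackage[top=35mm, bottom=32mm, left=30mm, right=30mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ep}{\varepsilon}
\newcommand{\spn}{\overline{\operatorname{span}}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\cp}{cap}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inte}{int}

\begin{document}
\title[A uniform Halmos--von Neumann theorem]{Bounded mean complexity, Bauer simplices and a uniform Halmos--von Neumann theorem}
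\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the topological dynamical systems of bounded complexity with respect to the mean metrics $\bar d_n$. The classification is up to uniform isomorphism, that is, up to Borel isomorphisms which are continuous outside sets that are small for all invariant measures at once.

We show that the complexity of the invariant measures of a system is bounded uniformly in the measure if and only if the system is uniformly isomorphic to an equicontinuous one, and that the latter is unique up to topological conjugacy. The equicontinuous systems which correspond to infinite minimal systems of bounded topological complexity are exactly the aperiodic ones with the small boundary property.

It follows that a Choquet simplex, with a countably infinite group of eigenvalues attached to each extreme point, is realized by a minimal system of bounded complexity if and only if it is a Bauer simplex and the groups vary lower semicontinuously. In contrast, every unbounded rate of growth allows all metrizable Choquet simplices.
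\end{abstract}

\maketitle

\section{Introduction}

In this paper a topological dynamical system (t.d.s.) $(X,T)$ consists of a compact metric space $(X,d)$, normalized to have diameter at most $1$, and a homeomorphism $T$ of $X$. We write $M(X)$ for the simplex of invariant Borel probability measures and $M^e(X)$ for the set of ergodic ones.

A natural way to single out the simplest systems of zero entropy is to ask that a bounded number of orbit segments approximate all the others. Ferenczi \cite{Fer} proved that, for an ergodic measure and the Hamming distance between names, this characterizes discrete spectrum. Garc\'ia-Ramos \cite{GR} gave a characterization through mean equicontinuity. Huang, Wang and Ye \cite{HWY} used complexity in the mean metrics
\[
\bar d_n(x,y)=\frac1n\sum_{i=0}^{n-1}d(T^ix,T^iy)
\]
to study M\"obius disjointness. By results of Vershik, Zatitskiy and Petrov \cite{VZP} and of Huang, Li, Thouvenot, Xu and Ye \cite{HLTXY}, an arbitrary invariant measure has bounded complexity with respect to $\{\bar d_n\}$ exactly when its spectrum is discrete. Such measures are classified by the Halmos--von Neumann theorem and its non-ergodic version \cite{Kw}.

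The topological side is less understood. For the Bowen metrics and the max-mean metrics, bounded topological complexity amounts to equicontinuity and to equicontinuity in the mean, respectively \cite{HLTXY}. Systems of the second kind are isomorphic extensions of their maximal equicontinuous factors \cite{LTY,DG,FGL}. For $\{\bar d_n\}$ this description breaks down. A minimal system of bounded complexity need not be uniquely ergodic \cite[Proposition 3.8]{HLTXY}, and it may be weakly mixing \cite{HX}, in which case its maximal equicontinuous factor is a point. The general information in \cite{HLTXY} about such systems is that each invariant measure, taken separately, has discrete spectrum. Our aim is to find their global structure and to decide which structures occur.

\medskip
To be precise, call two systems \emph{uniformly isomorphic} if there is an equivariant Borel bijection between subsets carrying all their invariant measures which, for every $\ep>0$, is continuous on a compact set of measure greater than $1-\ep$ for \emph{all} invariant measures. Such a map induces an affine homeomorphism of the simplices, and corresponding measures are isomorphic.

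Our first result (see Theorem \ref{thm:structure}) is that \emph{the invariant measures of $(X,T)$ have uniformly bounded complexity with respect to $\{\bar d_n\}$ if and only if $(X,T)$ is uniformly isomorphic to an equicontinuous system, and this system is then unique up to topological conjugacy}. This applies to every system of bounded topological complexity. We call the equicontinuous system the Kronecker space $\K(X)$. In general it is not a factor of $X$, and it need not be minimal when $X$ is.

The second result (see Theorem \ref{thm:class}) completes the classification: \emph{$X\mapsto\K(X)$ is a bijection from infinite minimal systems of bounded topological complexity, up to uniform isomorphism, onto aperiodic equicontinuous systems with the small boundary property, up to conjugacy}. For the existence part we construct minimal models with control of the mean complexity, at any rate of growth (Theorem \ref{thm:model}).

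As a consequence (see Theorem \ref{thm:assign}), \emph{a Choquet simplex with a countably infinite group $\Lambda_e$ of eigenvalues attached to each extreme point $e$ comes from a minimal system of bounded topological complexity if and only if the set of extreme points is closed and each set $\{e:\lambda\in\Lambda_e\}$ is open in it}. In particular such a system can have uncountably many pairwise non-isomorphic ergodic measures, which settles the case left open in \cite[Remark B.2]{HLTXY}. The restriction on the simplex is peculiar to bounded complexity: it disappears at every unbounded rate (Proposition \ref{prop:slow}). We make no claim about classifying the minimal systems themselves up to conjugacy.

Several ingredients have precedents. The space $\K(X)$ is a version of the space of Besicovitch almost periodic points \cite{LSS}, and its metric is related to the metric $\bar\rho$ on measures studied in \cite{BCKO}. For non-minimal equicontinuous systems and their bundles of eigenvalue groups we refer to \cite{E,AHK}. Minimal models which preserve all invariant measures, without a bound on complexity, are due to Downarowicz \cite{D06} and to Kornfeld and Ormes \cite{KO}, and our construction starts from the method of \cite{D06}.

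\medskip
Section 2 collects the notions we need. Section 3 contains the structure theorem, and Section 4 the construction and classification of minimal systems. Three examples are worked out in the Appendix.

\section{Preliminaries}

\subsection{General notions}
A t.d.s.\ is \emph{aperiodic} if it has no periodic points. An infinite zero-dimensional minimal system is a \emph{Cantor minimal system}. A Choquet simplex is a \emph{Bauer simplex} if its set $E$ of extreme points is closed; it is then affinely homeomorphic to the simplex of probability measures on $E$. The unit circle in $\mathbb C$ is denoted by $\T$.

Let $\spn_X(n,\ep)$ be the least number of open $\bar d_n$-balls of radius $\ep$ which cover $X$. For $\mu\in M(X)$, let $\spn_\mu(n,\ep)$ be the least number of such balls whose union has measure greater than $1-\ep$. Thus $\spn_\mu\le\spn_X$. We say that $(X,T)$ has \emph{bounded topological complexity} if $\sup_n\spn_X(n,\ep)<\infty$ for all $\ep>0$. From now on complexity always refers to $\{\bar d_n\}$. The choice of a compatible metric is immaterial, because for two such metrics and any $\ep>0$ one has $d'\le\ep+Cd$ with some constant $C$.

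As in \cite{HLTXY}, a set $K\subset X$ is \emph{equicontinuous in the mean} if for every $\ep>0$ there is $\delta>0$ such that $\bar d_n(x,y)<\ep$ for all $n$, whenever $x,y\in K$ and $d(x,y)<\delta$.

\subsection{Capacity and uniform isomorphisms}
The \emph{capacity} of a Borel set $A\subset X$ is
\[
\cp(A)=\sup_{\mu\in M(X)}\mu(A)=\sup_{\mu\in M^e(X)}\mu(A).
\]
If $A$ is closed, weak$^*$ compactness shows that $\cp(A)$ is the infimum of the capacities of its closed neighbourhoods, and that
\begin{equation}\label{eq:ocap}
\lim_{n\to\infty}\max_{x\in X}\frac1n\#\{0\le i<n:T^ix\in A\}=\cp(A).
\end{equation}

We call a subset of $X$ \emph{large} if, for every $\ep>0$, it contains a compact set $C$ with $\cp(X\setminus C)<\ep$. Countable intersections of large sets are large, and so are their images under powers of $T$. The complement of a closed set of capacity zero is large. A map defined on a subset of $X$ is \emph{quasi-continuous} if, for every $\ep>0$, its domain contains a compact set $C$ with $\cp(X\setminus C)<\ep$ such that its restriction to $C$ is continuous.

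A \emph{uniform isomorphism} from $(Y,S)$ to $(X,T)$ is a quasi-continuous Borel bijection $\pi\colon Y_0\to X_0$ with $\pi S=T\pi$, where $Y_0$ and $X_0$ are invariant Borel sets whose complements have capacity zero. Then $\pi_*\colon M(Y)\to M(X)$ is a bijection, and $\pi$ is an isomorphism from $(Y,\nu,S)$ to $(X,\pi_*\nu,T)$ for every $\nu$. If $\pi|_C$ is continuous and $C$ is compact, then $\pi|_C$ is a homeomorphism onto its image and $\cp(X\setminus\pi C)=\cp(Y\setminus C)$. It follows that uniform isomorphism is an equivalence relation. By the next lemma, $\pi_*$ is an affine homeomorphism.

\begin{lem}\label{lem:crit}
Let $\pi$ be a quasi-continuous map from a subset of $Y$ into $X$ such that $\pi S=T\pi$ almost everywhere for each $\nu\in M^e(Y)$.
\begin{enumerate}
\item The set where $\pi S=T\pi$ is large, and $\pi_*\colon M(Y)\to M(X)$ is affine and continuous.
\item If $\pi$ is injective on a large set and $\pi_*$ is onto, then $\pi$ restricts to a uniform isomorphism.
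\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $C$ be compact with $\pi|_C$ continuous. The set of $y\in C\cap S^{-1}C$ with $\pi Sy=T\pi y$ is compact, and its complement has capacity at most $2\cp(Y\setminus C)$. For $f\in C(X)$, Tietze's theorem gives $F\in C(Y)$ with $\|F\|_\infty\le\|f\|_\infty$ and $F=f\circ\pi$ on $C$. Hence $\nu\mapsto\int f\circ\pi\dd\nu$ is a uniform limit of continuous functions.

(2) Take a large set on which $\pi$ is injective and $\pi S=T\pi$. Choose compact subsets $C_l$ of it with $\pi|_{C_l}$ continuous and $\cp(Y\setminus C_l)\to0$. The set $Y_0=\bigcap_{i\in\Z}S^i(\bigcup_lC_l)$ is Borel, invariant and large, and $\pi|_{Y_0}$ is Borel, injective and quasi-continuous. By the Lusin--Souslin theorem the invariant set $X_0=\pi Y_0$ is Borel. It carries every invariant measure because $\pi_*$ is onto.
\end{proof}

\begin{lem}\label{lem:max}
Let $C_l\subset Y$, $l\ge1$, be compact sets with $\cp(Y\setminus C_l)\le4^{1-l}$. Then
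\[
D_j=\bigl\{y:\#\{0\le i<n:S^iy\notin C_l\}\le2^{-l}n\text{ for all }n\ge1,\ l\ge j\bigr\}
\]
is an increasing sequence of compact sets with $D_j\subset C_j$ and $\cp(Y\setminus D_j)\le2^{3-j}$.
\end{lem}

\begin{proof}
The counting functions are lower semicontinuous, so $D_j$ is closed. The case $n=1$ gives $D_j\subset C_j$. By the maximal ergodic theorem, $\nu(Y\setminus D_j)\le\sum_{l\ge j}2^l4^{1-l}$ for every $\nu\in M(Y)$.
\end{proof}

\subsection{Equicontinuity and discrete spectrum}\label{sec:bohr}
Let $G\supset\Z$ be the Bohr compactification of the integers, with its Baire $\sigma$-algebra and Haar probability measure $m$. Its characters are $\chi_\lambda$, $\lambda\in\T$, where $\chi_\lambda(1)=\lambda$. The rotation $g\mapsto g+1$ is uniquely ergodic. By the Halmos--von Neumann theorem, an ergodic measure has discrete spectrum if and only if it is a factor of this rotation. The group of eigenvalues of an ergodic measure $\mu$ is denoted by $\Lambda(\mu)$.

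An equicontinuous system $(Y,S)$ will always carry an invariant metric $\rho$. The powers of $S$ extend to a continuous action $(S^g)_{g\in G}$ by isometries, and continuous eigenfunctions span a dense subspace of $C(Y)$. The minimal sets are the $G$-orbits, and the ergodic measures are the images $\nu_y$ of $m$ under $g\mapsto S^gy$. Moreover, $\lambda\in\Lambda(\nu_y)$ if and only if $\chi_\lambda$ is trivial on the stabilizer of $y$, if and only if
\begin{equation}\label{eq:eig}
\int F(S^gy)\overline{\chi_\lambda(g)}\dd m(g)\ne0\quad\text{for some }F\in C(Y).
\end{equation}

\subsection{The small boundary property}
A t.d.s.\ $(Y,S)$ has the \emph{small boundary property} if the open sets whose boundaries have capacity zero form a base. It has the \emph{marker property} if for every $N$ there is an open set $U$ with $\bigcup_{i\in\Z}S^iU=Y$ and $U\cap S^iU=\emptyset$ for $0<|i|\le N$. Infinite minimal systems have the marker property.

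Systems of finite entropy have mean dimension zero \cite{LW}. Mean dimension zero implies the small boundary property for infinite minimal systems \cite[Theorem 6.2]{L}, and more generally under the marker property \cite[Section 5]{GLT}. We use only the following consequence.

\begin{thm}[\cite{LW,L,GLT}]\label{thm:sbp}
A t.d.s.\ with zero topological entropy and the marker property has the small boundary property.
\end{thm}

The next lemma is close to the characterizations given by Kerr and Szab\'o \cite{KS}.

\begin{lem}\label{lem:sbp}
A t.d.s.\ $(Y,S)$ has the small boundary property if and only if for every $\ep>0$ there is a zero-dimensional compact set $C$ with $\cp(Y\setminus C)<\ep$. In particular, the property is preserved by uniform isomorphisms.
\end{lem}

\begin{proof}
($\Rightarrow$) If $\{U_k\}$ is a countable base with $\cp(\partial U_k)=0$, then $Y\setminus\bigcup_k\partial U_k$ is large and zero-dimensional.

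($\Leftarrow$) Let $U_0$ be an open neighbourhood of $y$, and put $A_0=\{y\}$. Suppose that a closed set $A_{k-1}$ and an open set $U_{k-1}\supset A_{k-1}$ are given. Take a zero-dimensional compact set $C$ with $\cp(Y\setminus C)<1/k$, and a relatively clopen $C'\subset C$ with $A_{k-1}\cap C\subset C'\subset U_{k-1}$. By normality there are a closed set $A_k$ and an open set $U_k$ such that
\[
A_{k-1}\cup C'\subset\inte A_k,\qquad A_k\subset U_k,\qquad\overline{U_k}\subset U_{k-1}\setminus(C\setminus C').
\]
The set $\overline{U_k}\setminus\inte A_k$ misses $C$, so its capacity is less than $1/k$. For every $k$ it contains the boundary of $V=\bigcup_j\inte A_j$. Thus $y\in V\subset U_0$ and $\cp(\partial V)=0$.
\end{proof}

\section{Systems with uniformly bounded complexity}

In this section we attach an isometric system to every t.d.s. We show that a uniform bound on complexity makes it compact and uniformly isomorphic to the original system.

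\subsection{The Kronecker space}
Let $\mathbf Z=(Z,\kappa,R)$ be an ergodic probability preserving system. Denote by $\Hom(\mathbf Z,X)$ the set of measurable maps $\phi\colon Z\to X$ with $\phi R=T\phi$ almost everywhere, modulo null sets. It is complete for the metric
\[
D(\phi,\psi)=\int d(\phi(z),\psi(z))\dd\kappa(z).
\]
When $\mathbf Z$ is the rotation on $(G,m)$, we call this space the \emph{Kronecker space} of $(X,T)$ and denote it by $\K(X)$. The group $G$ acts on it by the isometries $(S^h\phi)(g)=\phi(g+h)$. The action is continuous, by continuity of translation in $L^1$. We regard $\K(X)$ as a dynamical system with the map $S=S^1$. It may be empty or non-compact.

\begin{lem}\label{lem:functor}
\begin{enumerate}
\item A uniform isomorphism $\pi$ from $Y$ to $X$ induces a topological conjugacy $\phi\mapsto\pi\phi$ from $\K(Y)$ to $\K(X)$.
\item If $Y$ is equicontinuous, then $\K(Y)$ is conjugate to $Y$.
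\end{enumerate}
\end{lem}

\begin{proof}
(1) Since $\phi_*m$ is invariant, $\pi\phi$ is defined almost everywhere. The induced map is an equivariant bijection. Given $\ep>0$, take a compact $C$ with $\cp(Y\setminus C)<\ep$ and $\pi|_C$ continuous, and $\delta>0$ such that $\delta$-close points of $C$ have $\ep$-close images. Then
\[
D(\pi\phi,\pi\psi)\le3\ep+D(\phi,\psi)/\delta.
\]
So the induced map is continuous, and the same argument applies to its inverse.

(2) For $\phi\in\K(Y)$ the measurable map $g\mapsto S^{-g}\phi(g)$ is invariant under the rotation, hence almost everywhere equal to some $y\in Y$. Thus $y\mapsto(g\mapsto S^gy)$ is an equivariant isometry of $Y$ onto $\K(Y)$.
\end{proof}

The following lemma is where non-ergodic measures enter.

\begin{lem}\label{lem:pack}
Let $0<\ep\le1/4$, and suppose that $\liminf_n\spn_\mu(n,\ep)\le N$ for every $\mu\in M(X)$. Then, for any ergodic $\mathbf Z$, a subset of $\Hom(\mathbf Z,X)$ with pairwise distances greater than $2\ep$ has at most $2N$ elements.
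\end{lem}

\begin{proof}
Let $\phi_1,\dots,\phi_L$ be distinct elements of such a subset, and put $\mu=\frac1L\sum_a(\phi_a)_*\kappa$. By the ergodic theorem, $\bar d_n(\phi_a(z),\phi_b(z))\to D(\phi_a,\phi_b)$ almost everywhere. So for all large $n$ the set
\[
Z_n=\{z:\bar d_n(\phi_a(z),\phi_b(z))>2\ep\text{ for all }a\ne b\}
\]
has measure greater than $3/4$. Choose such an $n$ for which a union $U$ of at most $N$ balls of $\bar d_n$-radius $\ep$ satisfies $\mu(U)>3/4$. If $z\in Z_n$, at most $N$ of the points $\phi_a(z)$ lie in $U$. Integration gives $3/4<\mu(U)\le N/L+1/4$, so $L<2N$.
\end{proof}

Elements of $\K(X)$ are defined only almost everywhere. When $\K(X)$ is compact, they can nevertheless be evaluated at $0\in G$ in a quasi-continuous way.

\begin{prop}\label{prop:eval}
Suppose that $\K(X)$ is compact and that every $\mu\in M^e(X)$ has discrete spectrum. Then $(\K(X),S)$ is uniformly isomorphic to $(X,T)$.
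\end{prop}

\begin{proof}
Write $Y=\K(X)$. Embed $X$ isometrically in a separable Banach space. The closed convex hull of $X$ has diameter at most $1$.

By compactness of $Y$, for each $k$ there is a neighbourhood $U_k$ of $0$ in $G$ such that $D(S^h\phi,\phi)\le8^{-k}$ for all $h\in U_k$ and $\phi\in Y$. Choose a continuous function $w_k\ge0$ on $G$, supported in $U_k$ and of integral $1$, and set
\[
F_k(\phi)=\int w_k(h)\phi(h)\dd m(h).
\]
This is a continuous map from $Y$ to the closed convex hull of $X$. Fubini's theorem gives
\begin{equation}\label{eq:approx}
\int\|F_k(S^g\phi)-\phi(g)\|\dd m(g)\le8^{-k}\qquad(\phi\in Y).
\end{equation}
Consider the compact sets
\[
C_l=\{\phi:\|F_{k+1}(\phi)-F_k(\phi)\|\le2^{-k}\text{ and }\dist(F_k(\phi),X)\le2^{-k}\text{ for all }k\ge l\}.
\]
The ergodic measures of $Y$ are the measures $\nu_\phi$. Hence \eqref{eq:approx} and Markov's inequality yield
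\[
\cp(Y\setminus C_l)\le\sum_{k\ge l}3\cdot4^{-k}=4^{1-l}.
\]
On each $C_l$ the maps $F_k$ converge uniformly. Their limit is a quasi-continuous map $\pi\colon\bigcup_lC_l\to X$, and $\|F_l-\pi\|\le2^{1-l}$ on $C_l$.

By \eqref{eq:approx}, for each $\phi$ we have $\pi(S^g\phi)=\phi(g)$ for almost every $g$. Therefore $\pi S=T\pi$ holds $\nu_\phi$-almost everywhere, and $\pi_*\nu_\phi=\phi_*m$. By Lemma \ref{lem:crit}(1), $\pi_*M(Y)$ is a compact convex subset of $M(X)$. By hypothesis it contains all ergodic measures, so it equals $M(X)$.

It remains to find a large set on which $\pi$ is injective. Let $D_j$ be given by Lemma \ref{lem:max}. Let $L$ consist of those $\phi\in\bigcup_jD_j$ such that $\pi S=T\pi$ at every point $S^i\phi$, $i\in\Z$. This set is large. Suppose that $\phi,\psi\in L$ and $\pi(\phi)=\pi(\psi)$. Then $\pi(S^i\phi)=\pi(S^i\psi)$ for all $i$, and so
\[
\|F_l(S^i\phi)-F_l(S^i\psi)\|\le2^{2-l}\quad\text{whenever }S^i\phi,\ S^i\psi\in C_l.
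\]
For large $l$ the remaining times $i\ge0$ have upper density at most $2^{1-l}$. The function $g\mapsto\|F_l(S^g\phi)-F_l(S^g\psi)\|$ is continuous, so by unique ergodicity of the rotation its integral is at most $6\cdot2^{-l}$. Now \eqref{eq:approx} gives $D(\phi,\psi)\le6\cdot2^{-l}+2\cdot8^{-l}$ for all large $l$. Thus $\phi=\psi$, and Lemma \ref{lem:crit}(2) applies.
\end{proof}

\subsection{The structure theorem}
We denote by $\sigma_{f,\mu}$ the spectral measure of $f\in L^2(\mu)$. For a finite set $\Lambda\subset\T$, the number $\sigma_{f,\mu}(\T\setminus\Lambda)$ is the squared distance from $f$ to the sum of the eigenspaces with eigenvalues in $\Lambda$.

\begin{thm}\label{thm:structure}
For a t.d.s.\ $(X,T)$ the following conditions are equivalent:
\begin{enumerate}
\item $\sup_{\mu\in M(X)}\sup_n\spn_\mu(n,\ep)<\infty$ for every $\ep>0$;
\item $\sup_{\mu\in M(X)}\liminf_n\spn_\mu(n,\ep)<\infty$ for every $\ep>0$;
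\item for every $\ep>0$ there is a compact set $K$, equicontinuous in the mean, with $\mu(K)>1-\ep$ for all $\mu\in M(X)$;
\item for every $f\in C(X)$ and $\ep>0$ there is a finite set $\Lambda\subset\T$ with $\sigma_{f,\mu}(\T\setminus\Lambda)<\ep$ for all $\mu\in M(X)$;
\item $(X,T)$ is uniformly isomorphic to an equicontinuous system.
\end{enumerate}
The equicontinuous system in (5) is necessarily conjugate to $\K(X)$. All the conditions hold if $(X,T)$ has bounded topological complexity.
\end{thm}

\begin{proof}
(1) $\Rightarrow$ (2) is trivial.

\medskip
(2) $\Rightarrow$ (5) By Lemma \ref{lem:pack}, every space $\Hom(\mathbf Z,X)$ is totally bounded, hence compact. In particular $\K(X)$ is compact. Next take $\mathbf Z=(X,\mu,T)$ with $\mu$ ergodic. The powers $T^j$ belong to $\Hom(\mathbf Z,X)$. So for a Lipschitz function $f$ the uniformly bounded family $\{f\circ T^j:j\in\Z\}$ is totally bounded in $L^1(\mu)$, and hence in $L^2(\mu)$. Almost periodic functions are therefore dense in $L^2(\mu)$, which means that $\mu$ has discrete spectrum. Apply Proposition \ref{prop:eval}.

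\medskip
(5) $\Rightarrow$ (3) Let $\pi\colon Y_0\to X_0$ be a uniform isomorphism with $Y$ equicontinuous. Choose compact sets $C_l\subset Y_0$ with $\pi|_{C_l}$ continuous and $\cp(Y\setminus C_l)\le4^{1-l}$, and let $D_j$ be as in Lemma \ref{lem:max}. Then $\pi$ maps $D_j$ homeomorphically onto a compact set whose complement has capacity at most $2^{3-j}$.

For $l\ge j$, choose $\delta>0$ such that $\delta$-close points of $C_l$ have $2^{-l}$-close images. As $S$ is an isometry, any $y,y'\in D_j$ with $\rho(y,y')<\delta$ satisfy $\bar d_n(\pi y,\pi y')\le3\cdot2^{-l}$ for all $n$. Hence $\pi D_j$ is equicontinuous in the mean.

\medskip
(3) $\Rightarrow$ (1) For a small enough $\delta$, the $\bar d_n$-balls of radius $\ep$ around the points of a finite $\delta$-net of $K$ cover $K$, for every $n$.

\medskip
(5) $\Rightarrow$ (4) As in Lemma \ref{lem:crit}, $f\circ\pi$ can be approximated by a continuous function in all the spaces $L^2(\nu)$, $\nu\in M(Y)$, simultaneously. This function is in turn a uniform limit of finite sums of continuous eigenfunctions. Let $\Lambda$ be the set of eigenvalues in a sufficiently good approximation.

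\medskip
(4) $\Rightarrow$ (1) Let $f_1,\dots,f_r$ be the distance functions to the points of an $\ep$-net of $X$, so that $d(x,x')\le2\ep+\sum_a|f_a(x)-f_a(x')|$. There is a finite set $\Lambda$ such that, for every $\mu\in M(X)$,
\[
f_a=\sum_{\lambda\in\Lambda}f_{a,\lambda}+e_a,\qquad\|e_a\|_{L^2(\mu)}<\ep^2/r,
\]
where $f_{a,\lambda}$ is the projection of $f_a$ to the $\lambda$-eigenspace. By the mean ergodic theorem $|f_{a,\lambda}|\le1$.

Fix $n$. The set of $x$ with $\frac1n\sum_{i<n}\sum_a|e_a(T^ix)|<\ep$ has measure greater than $1-\ep$. Partition the unit polydisc of dimension $r\cdot\#\Lambda$ into finitely many cells of $\ell^1$-diameter at most $\ep$, and divide this set according to the cell containing $(f_{a,\lambda}(x))_{a,\lambda}$. Outside a null set, two points in the same part satisfy $\bar d_n(x,x')\le5\ep$. So $\spn_\mu(n,6\ep)$ is bounded by the number of cells, which depends on neither $\mu$ nor $n$.

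\medskip
The uniqueness statement is Lemma \ref{lem:functor}, and the last statement follows from $\spn_\mu\le\spn_X$.
\end{proof}

\begin{cor}\label{cor:bauer}
If $(X,T)$ satisfies the conditions of Theorem \ref{thm:structure}, then $M(X)$ is a Bauer simplex, and for every $\lambda\in\T$ the set $\{\mu\in M^e(X):\lambda\in\Lambda(\mu)\}$ is open in $M^e(X)$.
\end{cor}

\begin{proof}
Both assertions are invariant under uniform isomorphism, so it suffices to treat an equicontinuous system $Y$. The map $y\mapsto\nu_y$ is continuous, and hence its image $M^e(Y)$ is compact. By \eqref{eq:eig} the set of $y$ with $\lambda\notin\Lambda(\nu_y)$ is closed, so its image is compact too.
\end{proof}

\subsection{Topological complexity and frequencies}
Bounded topological complexity is a property of the model and is not preserved by uniform isomorphisms. For instance, the subshift generated by $0^\infty1\,0^21^30^41^5\cdots$ is uniformly isomorphic to its two fixed points. Yet, for each $k$ and all large $n$, its words of length $n$ include approximations to the first $k$ Rademacher functions, which are at mutual Hamming distance $1/2$.

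For a given model the property can be recognized by a finitary form of condition (4). The proof is Bogolyubov's classical argument on large Fourier coefficients.

\begin{prop}
A t.d.s.\ $(X,T)$ has bounded topological complexity if and only if for every $f\in C(X)$ and $\ep>0$ there is $C$ such that, for each $n$, some set $\Omega\subset\Z/n\Z$ with $\#\Omega\le C$ satisfies
\[
\sum_{\xi\notin\Omega}\Bigl|\frac1n\sum_{t=0}^{n-1}f(T^tx)e^{-2\pi it\xi/n}\Bigr|^2\le\ep\quad\text{for all }x\in X.
\]
\end{prop}

\begin{proof}
Regard $F_x=(f(T^tx))_{0\le t<n}$ as an element of $L^2(\Z/n\Z)$, with normalized counting measure.

($\Leftarrow$) The vectors $F_x$ lie within $\sqrt\ep$ of a ball of radius $\|f\|_\infty$ in a space of dimension at most $C$. Apply this to the functions $f_1,\dots,f_r$ from the proof of Theorem \ref{thm:structure}.

($\Rightarrow$) Assume $|f|\le1$ and let $0<\eta<1$. There is $N$ such that, for every $n$, the vectors $F_x$ fall into at most $N$ classes of diameter at most $\eta$. Fix $x$. There is a set $J$ of at least $\eta^2n/N$ integers in $[0,\eta^2n)$ such that the vectors $F_{T^jx}$, $j\in J$, lie in one class. The cyclic shift $\tau_jF_x$ is within $2\eta$ of $F_{T^jx}$, so $\|\tau_jF_x-\tau_{j'}F_x\|\le5\eta$ for $j,j'\in J$. Put $c(\xi)=\frac1{\#J}\sum_{j\in J}e^{2\pi ij\xi/n}$. Averaging over $j,j'$ and using Parseval's identity, we get
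\[
\sum_\xi2(1-|c(\xi)|^2)|\widehat F_x(\xi)|^2\le25\eta^2,\qquad\sum_\xi|c(\xi)|^2=\frac n{\#J}\le\frac N{\eta^2}.
\]
So $\Omega_x=\{\xi:|c(\xi)|^2>1/2\}$ has at most $2N/\eta^2$ elements, and the part of $F_x$ with frequencies outside $\Omega_x$ has norm at most $5\eta$. The union of the sets $\Omega_x$ over one representative of each class has the required property with $\ep=36\eta^2$.
\end{proof}

\section{Minimal systems with bounded topological complexity}

In this section we determine which equicontinuous systems are Kronecker spaces of minimal systems of bounded topological complexity.

\subsection{Minimal models with controlled complexity}
We first pass to dimension zero by the usual coding.

\begin{lem}\label{lem:zero}
A t.d.s.\ $(Y,S)$ with the small boundary property has a zero-dimensional extension $Z$ which is uniformly isomorphic to it. Moreover, for every $\ep>0$ there are $\delta,C>0$ with $\spn_Z(n,\ep)\le C\,\spn_Y(n,\delta)$ for all $n$.
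\end{lem}

\begin{proof}
Let $\{U_k\}$ be a countable base with $\cp(\partial U_k)=0$. Let $Z$ consist of the pairs $(y,\omega)\in Y\times\{0,1\}^{\N\times\Z}$ such that $\omega(k,i)=1$ if $S^iy\in U_k$, and $\omega(k,i)=0$ if $S^iy\notin\overline{U_k}$. This set is closed and invariant under the product of $S$ and the shift. It is zero-dimensional because $\omega$ determines $y$.

Let $p\colon Z\to Y$ be the projection. The set $Y_0$ of points whose orbits avoid all $\partial U_k$ is large. Over $Y_0$ the map $p$ has a continuous inverse, and $p^{-1}Y_0$ carries all invariant measures of $Z$. So this inverse is a uniform isomorphism.

Denote the metrics of $Z$ and $Y$ by $d$ and $\rho$. Given $\ep$, choose $r$ such that the coordinates $\omega(k,i)$ with $k,|i|\le r$ determine a point of $Z$ to within $\ep$. The union of the corresponding sets $S^{-i}\partial U_k$ has an open neighbourhood $O$ with $\cp(\overline O)<\ep$. By compactness there is $\eta>0$ such that these coordinates of $z$ and $z'$ agree whenever $pz\notin O$ and $\rho(pz,pz')<\eta$. Thus
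\[
d(z,z')\le\ep+\mathbf 1_{\overline O}(pz)+\rho(pz,pz')/\eta.
\]
By \eqref{eq:ocap}, $\bar d_n(z,z')\le2\ep+\bar\rho_n(pz,pz')/\eta$ for all large $n$. For these $n$ we get $\spn_Z(n,5\ep)\le\spn_Y(n,\ep\eta)$, and the other $n$ are absorbed by $C$.
\end{proof}

As in \cite{D06}, we obtain minimality by writing a block which displays all local patterns into the top rows of every array, at sparse places. An arbitrary block of this kind would create orbit segments of high complexity. We avoid this by composing the block from orbit segments of rapidly increasing lengths, and by keeping the cuts made at different steps far apart. As a result, every long window is approximately a concatenation of at most eight orbit segments.

\begin{thm}\label{thm:model}
Let $(Y,S)$ be an aperiodic t.d.s.\ with the small boundary property. Then it is uniformly isomorphic to a Cantor minimal system $(X,T)$ with the following property: for every $\ep>0$ there are $\delta,C>0$ such that
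\[
\spn_X(n,\ep)\le C\,\spn_Y(n,\delta)^8\quad\text{for all }n\ge1.
\]
\end{thm}

\begin{proof}
By Lemma \ref{lem:zero} we may assume that $Y$ is zero-dimensional. We use Krieger's marker lemma (see \cite{D06} or \cite[Section 3]{GLT}): for every $N$ there is a clopen set which each orbit visits, in both directions, with consecutive visits at distance in $[N,2N)$.

Fix a refining sequence of finite clopen partitions $\mathcal P_l$ of $Y$ with mesh tending to $0$, and put $\mathcal A=\prod_{l\ge1}\mathcal P_l$. We view points of $\mathcal A^\Z$ as arrays with rows $l\ge1$ and columns $i\in\Z$, and denote the shift by $T$. Let $f_0(y)=(\mathcal P_l(y))_l$. We will define continuous maps $f_k\colon Y\to\mathcal A$, and we write $\Phi_k(y)=(f_k(S^iy))_{i\in\Z}$.

\medskip
\noindent\textbf{Step 1}: \textit{The inductive construction.}

Put $L_0=1$. At stage $k\ge1$ we choose integers $H_k\ge16L_{k-1}$ and $L_k=2^{k+5}H_k$, and a clopen set $E_k$ which every orbit visits with gaps between $2L_k$ and $7L_k$. We put
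\[
B_k=\bigcup_{0\le i<H_k}S^iE_k,\qquad B_k^+=\bigcup_{|t|\le16L_{k-1}}S^tB_k.
\]
Each visit to $E_k$ accounts for an interval of at most $3H_k$ visits to $B_k^+$. An interval of length $n\ge L_k$ meets at most $2n/L_k$ of these intervals. Hence
\begin{equation}\label{eq:sparse}
\#\{0\le i<n:S^iy\in B_k^+\}\le2^{-k-2}n\qquad(y\in Y,\ n\ge L_k).
\end{equation}

Suppose that the stages before $k$ are complete. Call a point \emph{$k$-clean} if it lies outside the clopen set $\bigcup_{1\le i<k}B_i^+$. By \eqref{eq:sparse}, in an orbit segment of length at least $L_{k-1}$ at least three quarters of the points are $k$-clean.

List the finitely many blocks formed by the top $k$ rows and $k$ consecutive columns of arrays in $\Phi_{k-1}(Y)$. For the $a$-th block choose a point $z_a$ and a length $\ell_a$ such that
\begin{itemize}
\item[(i)] the block occurs within the columns $[0,\ell_a)$ of $\Phi_{k-1}(z_a)$;
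\item[(ii)] $z_a$ and $S^{\ell_a}z_a$ are $k$-clean;
\item[(iii)] $\ell_1\ge16L_{k-1}$ and $\ell_{a+1}\ge2^k(\ell_1+\dots+\ell_a)$.
\end{itemize}
This is possible since each orbit has $k$-clean points arbitrarily far in both directions. Concatenate the \emph{segments} $(z_a,Sz_a,\dots,S^{\ell_a-1}z_a)$, in order, into a sequence $u_0,\dots,u_{H_k-1}$. This defines $H_k$ and $L_k$.

Take a clopen marker set $F$ for $N=3L_k$. For $y\in F$ let $t(y)$ be the least $t\in[0,L_k)$ for which both $S^ty$ and $S^{t+H_k}y$ are $k$-clean. It exists and is locally constant. So $E_k=\{S^{t(y)}y:y\in F\}$ is clopen and has the required gaps.

Let $f_k=f_{k-1}$ outside $B_k$. On $S^iE_k$, $0\le i<H_k$, replace the top $k$ entries of $f_{k-1}$ by those of $f_{k-1}(u_i)$, and keep the other entries. Thus, during each passage through $B_k$, the top $k$ rows of $\Phi_k(y)$ display a fixed block $W_k$ which contains all the listed blocks. Note that $f_k$ agrees with $f_0$ in the rows $l>k$.

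\medskip
\noindent\textbf{Claim 1}: Let $k\ge j\ge1$ and $y\in Y$. There is a set $P\subset\Z$, with distinct elements at distance at least $16L_j$, such that on each of the intervals $[p,p')$ into which $P$ cuts $\Z$, the top $j$ rows of $\Phi_k(y)$ coincide with those of an array in $\Phi_j(Y)$. Moreover, for each $p\in P$, one of the points $S^{p-1}y$, $S^py$ lies in $B_{j+1}\cup\dots\cup B_k$.

\begin{proof}[Proof of Claim 1]
For $k=j$ take $P=\emptyset$, with the single interval $\Z$. Let $k>j$. First cut $\Z$ at both ends of every passage through $B_k$ and at the junctions of its segments. Each resulting interval $[p,p')$ has length at least $16L_{k-1}\ge16L_j$. On it the top $k$ rows of $\Phi_k(y)$ agree with those of some $\Phi_{k-1}(z)$, where $S^pz$ and $S^{p'}z$ are $k$-clean. Between passages we take $z=y$.

Now add the cuts in $(p,p')$ which the induction hypothesis provides for $\Phi_{k-1}(z)$. If $q$ is one of them, then $S^{q-1}z$ or $S^qz$ lies in some $B_i$ with $j<i<k$. Since $S^pz,S^{p'}z\notin B_i^+$, the distance from $q$ to $p$ and to $p'$ is at least $16L_{i-1}\ge16L_j$. The last assertion of the claim is clear for cuts inside or at the ends of a passage, and is inherited for the others.
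\end{proof}

\noindent\textbf{Step 2}: \textit{The limit system is minimal.}

The sets $C_l=Y\setminus\bigcup_{k>l}B_k$ are compact and increasing, and $\cp(Y\setminus C_l)\le2^{-l-2}$ by \eqref{eq:sparse}. On $C_l$ we have $f_k=f_l$ for all $k\ge l$. So $f=\lim_kf_k$ exists on $\bigcup_lC_l$. It is injective there, because for $y\in C_l$ the rows of $f(y)$ beyond the $l$-th determine $y$.

Define $\pi(y)=(f(S^iy))_{i\in\Z}$ on the large invariant set $Y'=\bigcap_iS^i(\bigcup_lC_l)$. This map is injective and equivariant. It is quasi-continuous, since it is continuous on each compact set $\bigcap_iS^{-i}C_{l+|i|}$. Let $X$ be the closure of $\pi Y'$. It is infinite and zero-dimensional, and each finite block occurring in $X$ occurs in $\Phi_k(Y)$ for all large $k$.

In particular each such block occurs in some $W_j$. By Claim 1, any $16L_j$ consecutive columns of a point of $X$ include $8L_j$ consecutive columns in which the top $j$ rows agree with an array in $\Phi_j(Y)$. These columns contain a copy of $W_j$. So every block of $X$ occurs in every point of $X$, and $X$ is minimal.

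\medskip
\noindent\textbf{Claim 2}: Let $j\ge1$, $n\ge L_j$ and $x\in X$. One can divide $[0,n)$ into consecutive, possibly empty, intervals $I_1,\dots,I_8$ and choose $y_1,\dots,y_8\in Y$ so that the top $j$ rows of $x$ agree with those of $\Phi_j(y_a)$ on $I_a$, apart from at most $4\cdot2^{-j}n$ columns in total.

\begin{proof}[Proof of Claim 2]
Choose $k>j$ with $L_{k-1}\le n<L_k$. By Claim 1, with $k$ in the role of $j$, the interval $[0,n)$ splits into at most two intervals, on each of which the top $k$ rows of $x$ agree with some $\Phi_k(y)$. Let $I$ be one of them. It meets at most one passage of $y$ through $B_k$, since $n<L_k$.

Suppose that it meets one, and let $b$ be the index of the last segment it meets. If $I$ also meets a segment of index less than $b-1$, then it contains the segment of index $b-1$. In that case, by (iii), all segments of index less than $b-1$ have total length at most $2^{-k}\ell_{b-1}\le2^{-k}n$. We count their columns as errors and attach them to the next interval. So $I$ splits into at most four intervals: the part before the passage, the parts belonging to the segments $b-1$ and $b$, and the part after the passage. On each of them, apart from the errors, the top $k$ rows of $x$ agree with an array $\Phi_{k-1}(y')$.

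By \eqref{eq:sparse}, $\Phi_{k-1}(y')$ and $\Phi_j(y')$ differ in at most $\sum_{j<i<k}2^{-i-2}n\le2^{-j-2}n$ of the columns in $[0,n)$. The total number of errors is thus at most $2\cdot2^{-k}n+8\cdot2^{-j-2}n\le4\cdot2^{-j}n$.
\end{proof}

\noindent\textbf{Step 3}: \textit{No new invariant measures appear.}

Let $u\colon\mathcal A^\Z\to[-1,1]$ depend only on the top $r$ rows and the columns $[-r,r]$. For $j\ge r$ put $s_j=\max_{\nu\in M(Y)}\int u\circ\Phi_j\dd\nu$. Since $u\circ\Phi_j$ is continuous, its sum over any orbit segment of length $n'\le n$ is at most $s_jn'+o(n)$, uniformly in the segment. Claim 2 therefore gives, uniformly in $x\in X$,
\[
\frac1n\sum_{i=0}^{n-1}u(T^ix)\le s_j+8(2r+1)2^{-j}+o(1)\qquad(n\to\infty).
\]
Also $u\circ\Phi_j=u\circ\pi$ outside a set of capacity at most $(2r+1)2^{-j}$. Integrating and letting first $n$ and then $j$ tend to infinity, we obtain
\[
\int u\dd\mu\le\sup_{\nu\in M(Y)}\int u\dd(\pi_*\nu)\qquad(\mu\in M(X)).
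\]
Multiples of such functions $u$ are dense among real continuous functions, and $\pi_*M(Y)$ is compact and convex. By the Hahn--Banach theorem, $\pi_*M(Y)=M(X)$. By Lemma \ref{lem:crit}, $\pi$ restricts to a uniform isomorphism.

\medskip
\noindent\textbf{Step 4}: \textit{The bound on complexity.}

Given $\ep$, choose $r$ such that arrays which agree in the top $r$ rows and the columns $[-r,r]$ are $\ep/2$-close. If the top $r$ rows of $x,x'$ differ in at most $\beta n$ of the columns in $[0,n)$, then
\begin{equation}\label{eq:ham}
\bar d_n(x,x')\le\ep/2+(2r+1)\beta+2r/n.
\end{equation}
Fix $j\ge r$ with $31(2r+1)2^{-j}+2r/L_j<\ep/2$. There is $\eta>0$ such that the top $j$ entries of $f_j$ agree at $\eta$-close points. Put $\delta=2^{-j}\eta$. If $y,y'$ are within $\delta$ in the $n$-th mean metric of $Y$, then the top $j$ rows of $\Phi_j(y)$ and $\Phi_j(y')$ differ in at most $2^{-j}n$ of the columns in $[0,n)$.

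Let $n\ge L_j$, and cover $Y$ by $\spn_Y(n,\delta)$ balls of radius $\delta$ in that metric. Use Claim 2 to attach to each $x\in X$ the following data: the seven division points, rounded down to multiples of $2^{-j}n$, and for each $a$ a ball containing $y_a$. Two points with the same data differ, in the top $j$ rows, in at most $(8+7+16)2^{-j}n$ of the columns in $[0,n)$. By \eqref{eq:ham} their $\bar d_n$-distance is less than $\ep$. Hence
\[
\spn_X(n,\ep)\le(2^j+1)^7\,\spn_Y(n,\delta)^8.
\]
The finitely many $n<L_j$ only affect the constant.
\end{proof}

\subsection{The classification}

\begin{thm}\label{thm:class}
\begin{enumerate}
\item If an infinite minimal t.d.s.\ $(X,T)$ satisfies the conditions of Theorem \ref{thm:structure}, then $\K(X)$ is an aperiodic equicontinuous system with the small boundary property.
\item Every aperiodic equicontinuous system with the small boundary property is conjugate to $\K(X)$ for some Cantor minimal system $(X,T)$ of bounded topological complexity.
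\item Two systems of bounded topological complexity are uniformly isomorphic if and only if their Kronecker spaces are topologically conjugate.
\end{enumerate}
\end{thm}

\begin{proof}
(1) By Theorem \ref{thm:structure}, $\K(X)$ is equicontinuous and uniformly isomorphic to $X$. A periodic orbit in $\K(X)$ would give an invariant measure with atoms on $X$, which is impossible. All ergodic measures of $X$ have discrete spectrum, so $X$ has zero topological entropy. By Theorem \ref{thm:sbp} it has the small boundary property, and by Lemma \ref{lem:sbp} so does $\K(X)$.

(2) An equicontinuous system has bounded topological complexity, and hence so does the minimal model given by Theorem \ref{thm:model}. Lemma \ref{lem:functor} identifies the Kronecker space of that model.

(3) This follows from Theorem \ref{thm:structure} and Lemma \ref{lem:functor}.
\end{proof}

\begin{rem}
In particular, an infinite minimal system has a uniformly isomorphic minimal model of bounded topological complexity if and only if the complexity of its invariant measures is uniformly bounded. The small boundary property in Theorem \ref{thm:class} is a real restriction, see Proposition \ref{prop:DL}.
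\end{rem}

We now forget the topology of $\K(X)$ and keep only the simplex and the isomorphism types of the ergodic measures, as in the theory of assignments \cite{D06}. These types are determined by the groups of eigenvalues. It turns out that Corollary \ref{cor:bauer} lists all the obstructions.

\begin{thm}\label{thm:assign}
Let $\Delta$ be a metrizable Choquet simplex with set of extreme points $E$, and for each $e\in E$ let $\Lambda_e$ be a countably infinite subgroup of $\T$. The following conditions are equivalent:
\begin{enumerate}
\item there are a minimal t.d.s.\ $(X,T)$ of bounded topological complexity and an affine homeomorphism $\theta\colon\Delta\to M(X)$ with $\Lambda(\theta e)=\Lambda_e$ for all $e\in E$;
\item $E$ is closed, and $U_\lambda=\{e\in E:\lambda\in\Lambda_e\}$ is open in $E$ for every $\lambda\in\T$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) $\Rightarrow$ (2) is Corollary \ref{cor:bauer}.

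\medskip
(2) $\Rightarrow$ (1) Each non-empty $U_\lambda$ meets a fixed countable dense subset of $E$, so $\Gamma=\bigcup_e\Lambda_e$ is countable. For $\lambda\in\Gamma$ choose a continuous function $a_\lambda\colon E\to[0,1]$ which is positive exactly on $U_\lambda$. Put
\[
Y=\bigl\{\bigl(e,(a_\lambda(e)\chi_\lambda(g))_{\lambda\in\Gamma}\bigr):e\in E,\ g\in G\bigr\}\subset E\times\mathbb C^\Gamma,
\]
and let $S$ fix $e$ and multiply the coordinate indexed by $\lambda$ by $\lambda$. This is an equicontinuous t.d.s.\ whose minimal sets are the fibres over $E$. So projection to $E$ identifies $M(Y)$ with the simplex of probability measures on $E$, that is, with $\Delta$. The stabilizer in $G$ of a point over $e$ is the annihilator of $\Lambda_e$. By duality, the ergodic measure over $e$ has eigenvalue group $\Lambda_e$. Since these groups are infinite, $Y$ is aperiodic.

The compact set $A=\{(e,(a_\lambda(e))_\lambda):e\in E\}$ meets each minimal set in exactly one point. Hence $A\cap S^iA=\emptyset$ for $i\ne0$. Given $N$, a small open neighbourhood $U$ of $A$ satisfies $U\cap S^iU=\emptyset$ for $0<|i|\le N$, and every orbit visits $U$. Thus $Y$ has the marker property, and by Theorem \ref{thm:sbp} it has the small boundary property. Theorem \ref{thm:model} now provides the required system.
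\end{proof}

An example of Cyr and Kra \cite[Appendix B]{HLTXY} gives a measure of bounded complexity on a minimal system with two non-isomorphic ergodic components. We obtain a continuum of them, with bounded complexity in the stronger topological sense.

\begin{cor}
There is a Cantor minimal system of bounded topological complexity whose ergodic measures form a Cantor set and are pairwise non-isomorphic. In particular, it has an invariant measure of bounded complexity whose ergodic decomposition gives zero mass to every isomorphism class.
\end{cor}

\begin{proof}
Let $\lambda_0,\lambda_1,\ldots\in\T$ be multiplicatively independent. For $e=(e_i)_{i\ge1}$ in $E=\{0,1\}^\N$, let $\Lambda_e$ be generated by $\lambda_0$ and the $\lambda_i$ with $e_i=1$. These groups are distinct, and every $U_\lambda$ is open. Apply Theorem \ref{thm:assign} to the simplex of probability measures on $E$, and take the invariant measure corresponding to a non-atomic measure on $E$.
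\end{proof}

Our models are zero-dimensional, whereas the examples in \cite[Appendix A]{HLTXY} are distal maps of the torus. This suggests the following problem.

\begin{ques}
Which equicontinuous systems are Kronecker spaces of minimal distal systems of bounded topological complexity? Which arise from minimal diffeomorphisms of bounded topological complexity?
\end{ques}

\appendix
\section{Three examples}

\subsection{Unbounded complexity allows every simplex}
The following proposition shows that boundedness in Corollary \ref{cor:bauer} cannot be replaced by any growth condition. For word complexity, where the threshold is linear growth, compare \cite{CD}.

\begin{prop}\label{prop:slow}
Let $\Delta$ be a metrizable Choquet simplex and let $a(n)\to\infty$. There is a Cantor minimal system $(X,T)$ with $M(X)$ affinely homeomorphic to $\Delta$ such that, for every $\ep>0$, $\spn_X(n,\ep)\le a(n)$ for all large $n$.
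\end{prop}

\begin{proof}
By \cite{D91,HPS}, $\Delta$ is the simplex of invariant measures of the Vershik map of a simple Bratteli diagram. Let its levels be $V_0=\{v_0\},V_1,\dots$, with $A_k(v,u)$ edges from $u\in V_{k-1}$ to $v\in V_k$. After telescoping, all $A_k(v,u)$ are positive. The invariant measures correspond to the sequences of non-negative vectors with $p_0=1$ and $p_{k-1}(u)=\sum_vA_k(v,u)p_k(v)$.

Replace $A_k$ by $q_kA_k$, where the integers $2\le q_1<q_2<\cdots$ are chosen below. This divides $p_k$ by $q_1\cdots q_k$ and does not change the simplex. Order each $V_k$, and order the edges entering each vertex according to their sources. There is then a unique minimal and a unique maximal infinite path, so the Vershik map is a Cantor minimal system $(X,T)$ with simplex $\Delta$.

Let $h_k(v)$ be the number of paths from $v_0$ to $v\in V_k$ in the new diagram. Put
\[
P_k=\prod_{u\in V_{k-1}}h_{k-1}(u),\qquad R_k=\max_{v\in V_k}\sum_uA_k(v,u)h_{k-1}(u),
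\]
and $N_k=(k+1)(kP_kR_k\,\#V_k)^2$. These numbers depend only on $q_1,\dots,q_{k-1}$, and $h_k(v)\le q_kR_k$. Choose $q_k$ so that $a(n)\ge N_k$ for all $n\ge q_k$.

Fix $j$ and code orbits by the first $j$ edges. For $k\ge j$ every name is a concatenation of words $w_k(v)$, $v\in V_k$, of length $h_k(v)$. For $k>j$,
\[
w_k(v)=\prod_{u\in V_{k-1}}w_{k-1}(u)^{q_kA_k(v,u)}.
\]
Call the factors of this product \emph{$k$-runs}. They are $P_k$-periodic and have length at least $q_k$.

Let $k>j$ and $q_k\le n<q_{k+1}$. Consider the subwords of length $n$ of the periodic sequence $w_k(v)^\infty$ which start at $t$ and $t'$, where $t\equiv t'\pmod{P_k}$ and $|t-t'|\le q_k/k$. Their $i$-th letters agree unless $t+i$ and $t'+i$ lie in different $k$-runs. At most $3n/q_k$ ends of runs are involved, and each affects at most $q_k/k$ values of $i$. So the subwords of length $n$ of all the sequences $w_k(v)^\infty$ fall into at most $kP_kR_k\,\#V_k$ classes of normalized Hamming diameter at most $3/k$.

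A name of length $n$ meets at most two $(k+1)$-runs. It therefore agrees with one such subword up to some position, and with another after that position. Rounding the position down to a multiple of $n/k$, we divide all names of length $n$ into at most $N_k$ classes of diameter at most $7/k$. Given $\ep$, take $j$ such that the first $j$ edges determine a point to within $\ep/2$. Then $\spn_X(n,\ep)\le N_k\le a(n)$ for all large $n$.
\end{proof}

\subsection{The Hopf fibration as a Kronecker space}
The Kronecker space carries more information than the data in Theorem \ref{thm:assign}.

\begin{prop}
Let $\lambda\in\T$ not be a root of unity. There is a Cantor minimal system $X$ of bounded topological complexity such that $M^e(X)$ is a $2$-sphere and every ergodic measure is isomorphic to the rotation by $\lambda$, but no system uniformly isomorphic to $X$ has a continuous $\T$-valued eigenfunction with eigenvalue $\lambda$.
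\end{prop}

\begin{proof}
Let $Y$ be the unit sphere in $\mathbb C^2$ and $Sy=\lambda y$. Its minimal sets are the fibres of the Hopf map. The boundary of a small ball about $p$ has the form $\{y:\operatorname{Re}\langle y,p\rangle=c\}$ with $c>0$, and meets each fibre in at most two points. So $Y$ has the small boundary property. Let $X$ be given by Theorem \ref{thm:class}(2).

Suppose that $X'$ is uniformly isomorphic to $X$ and has such an eigenfunction $f$. For $\phi\in\K(X')$ the function $f(\phi(g))\overline{\chi_\lambda(g)}$ is invariant, hence almost everywhere equal to its integral $F(\phi)\in\T$. Then $F$ is continuous and $F\circ S=\lambda F$. Since $\K(X')$ is conjugate to $Y$, we get a continuous map $F\colon Y\to\T$ with $F(ty)=tF(y)$ for all $t\in\T$. It has degree one on each Hopf circle, which is impossible because $Y$ is simply connected.
\end{proof}

\subsection{An equicontinuous system without a minimal model}

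\begin{prop}\label{prop:DL}
There is an aperiodic equicontinuous system which is not uniformly isomorphic to any minimal system.
\end{prop}

\begin{proof}
Dranishnikov and Levin \cite[Theorem B]{DL} constructed an aperiodic isometry $S$ of a compact metric space $Y$ such that every continuous real function on $Y$ is constant on some orbit. Suppose that $\pi$ is a uniform isomorphism from $Y$ to a minimal system $X$, which is then infinite. Choose a continuous $f\colon X\to[0,1]$ which equals $0$ on one non-empty open set and $1$ on another. By minimality there is $c>0$ such that both sets have measure at least $c$ for all invariant measures.

By Tietze's theorem, some real $F\in C(Y)$ agrees with $f\circ\pi$ outside a set of capacity less than $c$. Then $F$ takes both values $0$ and $1$ on the support of every ergodic measure, that is, on every orbit closure. This is a contradiction.
\end{proof}

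\end{document}
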